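\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{rk}[Th]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Generation and approximation of stochastic semigroups]
{On the generation and approximation of nonlinear stochastic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monotone stochastic evolution equations are studied in a Hilbert space,
without a normal triple and without growth or continuity conditions on the
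drift or the diffusion. Under a weak form of coercivity they are well posed,
and all stable and consistent schemes converge. Conversely, every mean-square
contractive stochastic semigroup of finite energy is generated by a monotone
equation. This yields a stochastic version of the correspondence between
maximal monotone operators and contraction semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a separable real Hilbert space, and let $W=(W^j)$ be a Wiener
process with $r\le\infty$ independent components on a stochastic basis
$(\Omega,\cF,(\cF_t)_{t\ge0},P)$. We are concerned with the equation
\begin{equation}\label{u}
du_t\in A(u_t)\,dt+\sum_{j=1}^rB^j(u_t)\,dW^j_t ,
\end{equation}
where $A$, which may be multivalued, and $B$ are defined on a subset of $H$
and satisfy
\begin{equation}\label{mono}
2\big(x-y,A(x)-A(y)\big)+\sum_{j=1}^r|B^j(x)-B^j(y)|^2\le K|x-y|^2 .
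\end{equation}
Formally, It\^o's formula turns (\ref{mono}) into the contraction property
\begin{equation}\label{contr}
E|u_t-\bar u_t|^2\le e^{Kt}E|u_0-\bar u_0|^2
\end{equation}
for any two solutions. An example to keep in mind is
\begin{equation}\label{model}
du=\sum_{i=1}^d\partial_i\big(\phi(\partial_iu)\big)\,dt
+\sum_{i=1}^d\psi(\partial_iu)\,dW^i
\end{equation}
on the torus, with $(\psi')^2\le2\phi'$. Two questions arise. Does
(\ref{mono}) suffice to construct and to compute a solution? Does every
evolution with property (\ref{contr}) come from such an equation?

For $B=0$ the answers are classical. By the work of K\=omura \cite{Ko}, Kato
\cite{Ka} and Crandall and Pazy \cite{CP}, maximal monotone operators are in
one-to-one correspondence with contraction semigroups on closed convex sets.
Stable and consistent schemes converge by a theorem of Brezis and Pazy
\cite{BP}.

For $B\ne0$, condition (\ref{mono}) is the basis of the theory of Pardoux
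\cite{Pa} and of Krylov and Rozovskii \cite{KR}. That theory also needs a
normal triple $V\hookrightarrow H\hookrightarrow V^*$, hemicontinuity, and
coercivity and growth conditions with matching powers of the norm of $V$. In
this framework Gy\"ongy and Millet \cite{GM}, whose paper is our starting
point, obtained the solution as the limit of explicit and implicit Euler
schemes. Such conditions are retained in the later numerical results
\cite{GM2}, \cite{BGV}, \cite{LZ}, and in the extension \cite{RSZ} to locally
monotone coefficients. Other drifts have been treated in finite dimension
\cite{Ce}, \cite{EKKL}, under conditions of interior point type \cite{Ra},
\cite{Zh}, for subdifferentials \cite{BeR}, \cite{BR}, for operators
compatible with a more regular space \cite{GT}, and for semilinear equations
\cite{MS}. In those works the diffusion is typically Lipschitz continuous on
$H$, which excludes (\ref{model}). On the second question, there are
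representation theorems for linear stochastic semigroups \cite{Sk} and for
finite dimensional flows with regular local characteristics \cite{Ku}. We know
of none for nonlinear evolutions in infinite dimension.

In this paper we answer both questions. Besides monotonicity and maximality we
assume only that, for some $\kappa>1$,
\begin{equation}\label{coer}
2(x,A(x))+\kappa\sum_j|B^j(x)|^2\le K(1+|x|^2).
\end{equation}
This holds in the framework of \cite{KR}. After a translation it also holds
whenever the sum in (\ref{mono}) can be multiplied by a constant larger than
one. We prove that (\ref{u}) then has a unique solution, and that every stable
and consistent one-step scheme converges to it in mean square. Condition
(\ref{coer}) cannot be dropped: in contrast with the deterministic case, a
maximal monotone pair may have no solution at all.

Our main result is the converse. Every stochastic semigroup which satisfies
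(\ref{contr}), and whose orbits have finite energy, is generated by a maximal
monotone pair. Here the energy is a limit of sums of conditional variances. No
differentiability, semimartingale property or path continuity is assumed.
The pairs satisfying (\ref{coer}) correspond bijectively to the semigroups
satisfying its integrated form. As in deterministic generation theory, and
unlike in \cite{GM}, the coefficients do not depend on $(t,\omega)$. We do not
study rates of convergence.

Several ideas are borrowed. Our solutions are a stochastic form of the
integral solutions of B\'enilan \cite{Be}, and we use his doubling of the time
variable. As with the functionals of \cite{Kr} and \cite{GM}, the defining
inequality is well suited to weak limits. Bounding the variation of the drift
by monotonicity is familiar from the Skorokhod problem \cite{Ce}, \cite{Ra};
having no interior point, we do it only in the directions of chords of the
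domain. Reading the Wiener chaos from resampling on small intervals is standard
in the theory of noises \cite{Ts}.

The conditions, examples and results are stated in Section 2, and the theorems
are proved in Section 3. The appendix contains the counterexamples. The letter
$C$ stands for constants whose value is unimportant.

\section{Description of the results}

The filtration satisfies the usual conditions, and $E_t$ is the conditional
expectation given $\cF_t$. By $H^r$ and $\RR^r$ we mean Hilbert direct sums,
and all inner products and norms are written $(\cdot,\cdot)$ and $|\cdot|$.
For $b\in H^r$, $\varphi\in H$ and $\gamma\in\RR^r$ put $bW_t=\sum_jb^jW^j_t$
and $\varphi\otimes\gamma=(\gamma^j\varphi)_j$. Fix $T>0$, and let $\cL^2$ be
the space of predictable $H^r$-valued processes $\beta$ with
$\|\beta\|^2:=E\int_0^T|\beta_t|^2dt<\infty$.

We identify the pair $(A,B)$ with its graph $\cM\subset H\times H\times H^r$,
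whose elements are written $p=(x,a,b)$, $p'=(x',a',b')$. Its domain $D$ is the
set of first components. Let $K\ge0$ and $\kappa>1$.
\medskip

{\bf (C1)} ({\it Monotonicity}) For all $p,p'\in\cM$,
\[ 2(x-x',a-a')+|b-b'|^2\le K|x-x'|^2 .\]

{\bf (C2)} ({\it Weak coercivity}) For all $p\in\cM$,
\[ 2(x,a)+\kappa|b|^2\le K(1+|x|^2).\]

{\bf (C3)} ({\it Maximality}) For some $\lambda>K/2$ we have
$\{\lambda x-a:p\in\cM\}=H$.
\medskip

{\bf (C4)} ({\it Normalization}) The vectors $x-x'$ with $x,x'\in D$ span a
dense subspace of $H$.

\begin{rk}\label{rem}
(a) With $y=\lambda x-a$ and $y'=\lambda x'-a'$, condition (C1) reads
\begin{equation}\label{res}
(2\lambda-K)|x-x'|^2+|b-b'|^2\le2(x-x',y-y').
\end{equation}
Thus $p$ is a Lipschitz function of $y$. Under (C1) and (C3) the operator
$\frac K2I-A$ is maximal monotone. Hence (C3) holds for every $\lambda>K/2$,
and $\overline D$ is convex (see \cite{Br}).

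(b) Put $\tilde a=a-\frac K2x$. Then (C1) says that the map
$x-\tilde a\mapsto(x+\tilde a,\sqrt2\,b)$ is nonexpansive. By Kirszbraun's
theorem, as in \cite{Mi}, every set satisfying (C1) is contained in one
satisfying (C1) and (C3). So (C3) means maximality under inclusion.

(c) Suppose that (C1) holds with $\kappa'|b-b'|^2$ in place of $|b-b'|^2$,
where $\kappa'>1$, and translate the origin to a point of $D$. Then Young's
inequality gives (C2) for every $\kappa<\kappa'$, with a larger $K$.

(d) Solving $\lambda x=a$ for large $\lambda$, we see that (C1)--(C3) imply
$0\in\overline D$. One can then ensure (C4) by replacing $H$ with the closed
span of $D$, and $a$, $b^j$ with their projections onto it. This discards the
part of the noise which points out of the state space.
\end{rk}

\begin{Ex}\label{ex}
(i) Let $A:V\to V^*$ and $B:V\to H^r$ be nonrandom and independent of time,
and let them satisfy the monotonicity, coercivity, hemicontinuity and growth
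conditions of \cite{GM}. Put $\cM=\{(x,A(x),B(x)):x\in V,\ A(x)\in H\}$. Then
$D$ is dense in $H$, and (C3) is the Browder--Minty theorem. Condition (C2)
follows from coercivity and the bound on $B$ in \cite[Remark 2.1]{GM}.

(ii) In (i) one may replace $A$ by $A-\partial\Psi$, where
$\Psi:V\to[0,\infty]$ is any convex lower semicontinuous function with
$\Psi(0)=0$. Conditions (C1)--(C3) persist, since
$\lambda I-A+\partial\Psi$ is maximal monotone and coercive from $V$ to $V^*$
for large $\lambda$. This covers $p$-Laplace equations with gradient dependent
noise under obstacles, gradient bounds or any other closed convex constraint
admitting $0$.

(iii) In (\ref{model}) let $\phi$ and $\psi$ be smooth, with $\phi'>0$ and
$\kappa'(\psi')^2\le2\phi'$ for some $\kappa'>1$. For instance,
$\phi=\arctan$ and $\psi=\operatorname{arsinh}$, or $\phi(s)=e^s$ and
$\psi(s)=2e^{s/2}$. Let $H=L^2({\mathbb T}^d)$, and let $\cM$ be the closure
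of the graph of the coefficients over $C^\infty({\mathbb T}^d)$. Schwarz's
inequality and Remark \ref{rem}(c) give (C1) and (C2). For smooth $y$, the
maximum principle bounds the gradient of a solution of $\lambda x-A(x)=y$, so
the theory of uniformly elliptic equations provides a smooth solution. By
(\ref{res}), (C3) follows.
\end{Ex}

For $p\in\cM$, $y\in H$ and $\beta\in H^r$ set
\[ L_p(y,\beta):=2(y-x,a)+2(\beta,b)-|b|^2+K|y-x|^2 .\]
This expression is affine in $\beta$. Initial values are always
$\cF_0$-measurable, square integrable and $\overline D$-valued.

\begin{Def}\label{sol}
A continuous adapted $H$-valued process $u$ with $E\sup_{t\le T}|u_t|^2<\infty$
is a solution of (\ref{u}), with noise coefficient $\beta\in\cL^2$, if for
every $p\in\cM$ the process
\[
\Lambda^p_t:=|u_0-x|^2-|u_t-x|^2+\int_0^tL_p(u_s,\beta_s)\,ds
+2\int_0^t(u_s-x,\beta_s\,dW_s)
\]
is almost surely nondecreasing.
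\end{Def}

By It\^o's formula and (C1), the variational solution in Example \ref{ex}(i)
is a solution in this sense, with $\beta=B(u)$. The {\it energy} of a square
integrable adapted process $u$ is
\[ \cE_t(u):=\limsup\sum_iE|u_{t_{i+1}}-E_{t_i}u_{t_{i+1}}|^2 ,\]
where $(t_i)$ runs over the partitions of $[0,t]$ and the mesh tends to $0$.

\begin{Th}\label{exist}
Assume (C1), (C3) and (C4). Then any two solutions satisfy (\ref{contr}), and
the initial value determines both $u$ and $\beta$. Every solution stays in
$\overline D$ and satisfies $\cE_t(u)=E\int_0^t|\beta_s|^2ds$. If (C2) also
holds, then there is a solution for every initial value, and
\begin{equation}\label{energy}
E|u_t|^2+(\kappa-1)\,\cE_t(u)\le E|u_0|^2+K\int_0^t(1+E|u_s|^2)\,ds .
\end{equation}
\end{Th}

\begin{prop}\label{counter}
Let $r=\infty$. There is a set $\cM$ satisfying (C1), (C3) and (C4) for which
(\ref{u}) has no solution, whatever the initial value and $T$ may be. The
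existence statement of Theorem \ref{exist} also fails if $\kappa=1$ is allowed
in (C2).
\end{prop}

In the first example the failure is not due to Definition \ref{sol}: the
equation has no integrable solution even coordinate by coordinate.

\subsection{Discretization schemes}
Let $\delta_n=T/m_n$ with integers $m_n\to\infty$, and put $t_i=i\delta_n$. A
one-step scheme is given by closed sets $\Gamma_n\subset H$ and Borel maps
$F_n$, which assign a point of $\Gamma_n$ to a point of $\Gamma_n$ and a path
on $[0,\delta_n]$. From an $\cF_0$-measurable $Y^n_0\in\Gamma_n$ it produces
\[ Y^n_{i+1}=F_n\big(Y^n_i,\,W_{t_i+\cdot}-W_{t_i}\big).\]
Write $F_n(x)=F_n(x,W)$ and $R_n(x)=F_n(x)-EF_n(x)$. We use two stability
conditions, with constants $K'\ge0$ and $\eta>0$ independent of $n$, and one
consistency condition.
\medskip

{\bf (H1)} $E|F_n(x)-F_n(y)|^2\le e^{K'\delta_n}|x-y|^2$ for $x,y\in\Gamma_n$.
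\medskip

{\bf (H2)} $E|F_n(x)|^2+\eta E|R_n(x)|^2\le|x|^2+K'\delta_n(1+|x|^2)$ for
$x\in\Gamma_n$.
\medskip

{\bf (H3)} For every $p\in\cM$ there are $x_n\in\Gamma_n$ such that
\[ x_n\to x,\qquad \frac{EF_n(x_n)-x_n}{\delta_n}\to a,\qquad
\frac{E|R_n(x_n)-bW_{\delta_n}|^2}{\delta_n}\to0 .\]

\begin{Th}\label{conv}
Assume (C1), (C3), (C4) and (H1)--(H3), and let $E|Y^n_0-u_0|^2\to0$. Then
(\ref{u}) has a solution $u$ with initial value $u_0$, and
\[ \lim_{n\to\infty}\ \max_{i\le m_n}E|Y^n_i-u_{t_i}|^2=0 .\]
\end{Th}

\begin{cor}\label{euler}
Assume (C1)--(C4). Let the sets $\cM_n$ satisfy (C1) and (C2) with constants
independent of $n$, and let every $p\in\cM$ be a limit of points
$p_n\in\cM_n$. Put $\Delta_iW=W_{t_{i+1}}-W_{t_i}$.

(i) If the $\cM_n$ satisfy (C3), then for large $n$ the implicit scheme
\[ U_0=u_0+\delta_na_0,\quad U_{i+1}=U_i+\delta_na_{i+1}+b_i\Delta_iW,\quad
(U_i,a_i,b_i)\in\cM_n,\]
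has a unique solution, and $\max_iE|U_i-u_{t_i}|^2\to0$.

(ii) Let $\cM_n$ be the graph of maps $A_n:H_n\to H_n$ and $B_n:H_n\to H_n^r$
on a closed subspace $H_n$, with
$\sup_n\delta_n({\rm Lip}(A_n)^2+|A_n(0)|^2)<\infty$. Then the explicit scheme
$U_{i+1}=U_i+\delta_nA_n(U_i)+B_n(U_i)\Delta_iW$ converges in the same sense,
provided that $E|U_0-u_0|^2\to0$.

(iii) If the $\cM_n$ satisfy (C3) and (C4), and $u^n$ are corresponding
solutions with $E|u^n_0-u_0|^2\to0$, then $\sup_{t\le T}E|u^n_t-u_t|^2\to0$.
\end{cor}

In (i) one may take $\cM_n=\cM$, and no relation between $\delta_n$ and
$\cM_n$ is required.

\subsection{Stochastic semigroups and their generators}
Here $\Omega$ is the canonical space of $W$, with the augmented Wiener
filtration and the shifts $\theta_s\omega=\omega(s+\cdot)-\omega(s)$. Let
$\Gamma\subset H$ be a closed convex set which lies in no closed affine
hyperplane.

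\begin{Def}
A {\it stochastic semigroup} on $\Gamma$ is a family of Borel maps
$\Phi_t:\Gamma\times\Omega\to\Gamma$, $t\ge0$, with the following two
properties. Each orbit $t\mapsto\Phi_t(x)$ starts at $x$, is adapted, and is
continuous in $L^2(\Omega;H)$. For all $s,t\ge0$ and $x\in\Gamma$,
\[ \Phi_{s+t}(x,\omega)=\Phi_t(\Phi_s(x,\omega),\theta_s\omega)
\quad\mbox{a.s.}\]
\end{Def}

The exceptional set may depend on $s,t,x$. Two semigroups are identified if
their orbits are modifications of each other. We say that $\cM$
{\it generates} $\Phi$ if $\overline D=\Gamma$ and every orbit is, on every
interval $[0,T]$, a modification of a solution of (\ref{u}). The integrated
forms of (C1) and (C2) are as follows.
\medskip

{\bf (F1)} $E|\Phi_t(x)-\Phi_t(y)|^2\le e^{Kt}|x-y|^2$ for $x,y\in\Gamma$ and
$t\ge0$.
\medskip

{\bf (F2)} $0\in\Gamma$, and every orbit satisfies (\ref{energy}) for all
$t\ge0$.
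\medskip

Let $\Pi$ be the nearest point projection of $H$ onto $\Gamma$. For $x\in H$
and $\delta>0$ put
\[ A_\delta(x):=\frac{E\Phi_\delta(\Pi x)-x}{\delta},\qquad
B^j_\delta(x):=\frac{E\big[\Phi_\delta(\Pi x)W^j_\delta\big]}{\delta}.\]

\begin{Th}\label{gen}
(i) Let $\Phi$ be a stochastic semigroup satisfying (F1), whose orbits have
finite energy on bounded intervals. Then $\Phi$ is generated by a set $\cM$
satisfying (C1), (C3) and (C4). In particular its orbits have continuous
modifications.

(ii) Fix $K\ge0$ and $\kappa>1$. Generation is a bijection between the sets
$\cM$ satisfying (C1)--(C4) and the stochastic semigroups satisfying (F1) and
(F2). The generator of $\Phi$ is the set of all strong limits of
$(x_\delta,A_\delta(x_\delta),B_\delta(x_\delta))$ as $\delta\to0$, where
$x_\delta\in H$.
\end{Th}

Finite energy is necessary in (i), by Theorem \ref{exist}. It does not follow
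from (F1), as the heat equation on an interval with space-time white noise
shows. Deterministic semigroups have zero energy, and for them (i) is
K\=omura's theorem.

\section{Proof of the results}

Conditions (C1), (C3) and (C4) are assumed in the first three subsections. We
put $w(p):=1+|x|^2+|a|^2+|b|^2$.

\subsection{Test processes}
We shall compare solutions and schemes with processes in $D$ which have
Lipschitz paths, and which differ from It\^o processes by small combinations
of chords of $D$.

\begin{Def}
A {\it test process} consists of a bounded progressively measurable process
$q_t=(v_t,\alpha_t,\sigma_t)$ with values in $\cM$, and of finite sums
\[ \xi=\sum_l\zeta^l\varphi_l,\qquad f=\sum_lf^l\varphi_l,\qquad
g=\sum_l\varphi_l\otimes\gamma^l .\]
Here $\varphi_l=x_l-x_l'$ with $p_l,p_l'\in\cM$, the processes
$\zeta^l,f^l,\gamma^l$ are bounded and progressively measurable, and
\[ \zeta^l_t=\int_0^t\gamma^l_s\,dW_s-\int_0^tf^l_s\,ds,\qquad
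v_t=v_0+\int_0^t(\alpha_s+f_s)\,ds .\]
Its {\it size} is
$\eps:=\sum_l(w(p_l)+w(p'_l))\sup_{t,\omega}|\zeta^l_t|$.
\end{Def}

We have $|\xi_t|\le\eps$, and $z:=v+\xi$ satisfies
\begin{equation}\label{z}
dz_t=\alpha_t\,dt+g_t\,dW_t,\qquad z_0=v_0 .
\end{equation}
No relation between $g$ and $\sigma$ is imposed.

\begin{lem}\label{test}
For every initial value $u_0$, every $\beta\in\cL^2$ and every $\eps>0$ there
is a test process of size at most $\eps$ with
$E|v_0-u_0|^2+\|g-\beta\|^2\le\eps$.
\end{lem}

\begin{proof}
We use the K\=omura--Kato theorem (see \cite[Chapter III]{Br} or
\cite[Section 4.1]{Ba}). It states that for $p\in\cM$ and $f\in H$ there is a
unique locally Lipschitz $v:[0,\infty[\to D$ with $v(0)=x$ whose right
derivative exists and belongs to $A(v(t))+f$ for every $t$. Moreover
$|\dot v(t)|\le e^{Kt/2}|a+f|$, and $v(t)$ is a Lipschitz function of $(x,f)$.

Approximate $u_0$ by an $\cF_0$-measurable $v_0$ with finitely many values in
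$D$. By (C4) we can approximate $\beta$ by a finite sum
$\sum_l\varphi_l\otimes\gamma^l$ with bounded predictable $\gamma^l$. Choose
$\eta>0$ with $2\eta\sum_l(w(p_l)+w(p_l'))\le\eps$. Let
$\mu^l=\int\gamma^ldW$ and $h>0$. Set all $\gamma^l$ equal to zero after the
first time $t$ at which some $|\mu^l_t-\mu^l_{ih}|$, with $ih<t\le(i+1)h$,
reaches $\eta$. For small $h$ this happens before $T$ with small probability,
so the sum changes little in $\cL^2$. We keep the notation $\gamma^l,\mu^l$
for the modified processes.

Put $f^l=0$ on $[0,h[$, and $f^l=(\mu^l_{ih}-\mu^l_{(i-1)h})/h$ on
$[ih,(i+1)h[$ for $i\ge1$. Then $|\zeta^l|\le2\eta$. On each of these
intervals $f$ is constant in time, bounded and $\cF_{ih}$-measurable. Solve
$\dot v\in A(v)+f$ on one interval after another, and put $\alpha=\dot v-f$.
By induction over the finitely many intervals, $v$ and $\alpha$ are bounded
and progressively measurable. By Remark \ref{rem}(a), so is the process
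$\sigma$ defined by $(v,\alpha,\sigma)\in\cM$.
\end{proof}

\begin{lem}\label{var}
There is $\eps_0=\eps_0(K,T)\in\,]0,1]$, and for every $\varrho>0$ a constant
$C$, such that all test processes of size $\eps\le\eps_0$ with
$E|v_0|^2+\|g\|^2\le\varrho$ satisfy
\begin{gather}
\sup_{t\le T}E|z_t|^2\le C,\qquad
E\int_0^T|(\alpha_t,\xi_t)|\,dt\le C\eps,\label{var1}\\
E\int_0^T|(\alpha_t,x-x')|\,dt\le C\,(w(p)+w(p')),\qquad p,p'\in\cM .
\label{var2}
\end{gather}
\end{lem}

\begin{proof}
Let $\eps\le1$ and $J:=E\int_0^T|(\alpha_t,\xi_t)|\,dt<\infty$. For
$p\in\cM$, condition (C1) gives
\[ 2(v_t-x,\alpha_t)=K|v_t-x|^2+2(v_t-x,a)-d_t\quad\mbox{with }d_t\ge0 .\]
By (\ref{z}) and It\^o's formula,
\begin{align*}
E|z_t-x|^2&+E\int_0^td_s\,ds=E|v_0-x|^2\\
&+E\int_0^t\big[K|v_s-x|^2+2(v_s-x,a)+2(\xi_s,\alpha_s)+|g_s|^2\big]ds .
\end{align*}
Since $|v-z|\le1$, Gronwall's lemma bounds the left-hand side by
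$C_0(w(p)+\varrho+J)$, with $C_0=C_0(K,T)$. A bound of the same form follows
for $E\int_0^T|(v_t-x,\alpha_t)|dt$. Writing $x-x'=(v_t-x')-(v_t-x)$, we get
\[ E\int_0^T|(\alpha_t,x-x')|\,dt\le C_1(w(p)+w(p'))(1+\varrho+J)\]
with $C_1=C_1(K,T)$. Applied to the pairs $p_l,p_l'$, this gives
$J\le C_1\eps(1+\varrho+J)$. The lemma follows if $C_1\eps_0\le1/2$.
\end{proof}

\subsection{A convergence criterion}
For each $n$ consider a partition $(t_i)$ of $[0,T]$, whose mesh tends to $0$
as $n\to\infty$, together with square integrable $\cF_{t_i}$-measurable
variables $Y_i$ in $H$ and a process $\beta^n\in\cL^2$. The index $n$ is
omitted from $t_i$ and $Y_i$. Put $Y^n(0)=Y_0$ and $Y^n(t)=Y_{i+1}$ for
$t\in\,]t_i,t_{i+1}]$. We call this an {\it approximating sequence} for
$(u_0,\beta)$ if the following three conditions hold.
\medskip

{\bf (A1)} $E|Y_0-u_0|^2\to0$, $\sup_{n,t}E|Y^n(t)|^2<\infty$, and
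$\beta^n\to\beta$ weakly in $\cL^2$.
\medskip

{\bf (A2)} To every $p\in\cM$ there corresponds a sequence $x_n\to x$ such
that the variables $d_i(p):=E_{t_i}|Y_{i+1}-x_n|^2-|Y_i-x_n|^2$ satisfy
\[ \sum_iE\Big(d_i(p)-E_{t_i}\int_{t_i}^{t_{i+1}}
L_p(Y_{i+1},\beta^n_s)\,ds\Big)^+\to0 .\]

{\bf (A3)} If $p,p'\in\cM$, $\varphi_n=x_n-x_n'$, and $\mu=\int\gamma\,dW$ is
a bounded real martingale with bounded $\gamma$, then
\[ \sum_i\Big|E(Y_{i+1},\varphi_n)(\mu_{t_{i+1}}-\mu_{t_i})
-E\int_{t_i}^{t_{i+1}}(\beta^n_s,\varphi_n\otimes\gamma_s)\,ds\Big|\to0 .\]

For real functions of $t$ we write $\psi_n\preceq\chi_n$ if
$\limsup_n\sup_t(\psi_n(t)-\chi_n(t))\le0$.

\begin{lem}\label{comp}
Given an approximating sequence and $\varrho>0$, there is a constant $C$ such
that every test process as in Lemma \ref{var} satisfies
\begin{align*}
E|Y^n(t)&-z_t|^2+E\int_0^t|\beta_s-\sigma_s|^2ds\\
&\preceq E|u_0-v_0|^2
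+E\int_0^t\big[|\beta_s-g_s|^2+K|Y^n(s)-z_s|^2\big]ds+C\eps .
\end{align*}
\end{lem}

\begin{proof}
We write $Y$ for $Y^n$ and treat in turn the three terms of
\[ |Y-z|^2=|Y-v|^2-2(Y,\xi)+\big[2(v,\xi)+|\xi|^2\big].\]

{\it Step 1.} Fix $s\in[0,T]$ and a bounded $\cF_s$-measurable $p$ with values
in $\cM$. We claim that, for $t\in[s,T]$,
\begin{equation}\label{frozen}
E|Y(t)-x|^2-E|Y(s)-x|^2\preceq E\int_s^tL_p(Y(\tau),\beta_\tau)\,d\tau .
\end{equation}
Both sides are continuous in $p\in L^2(\Omega)$, uniformly in $n$ and $t$. We
may therefore suppose that $p$ takes finitely many values, and work on a set
$G\in\cF_s$ on which $p$ is constant. Let $t_k$ and $t_l$ be the first
partition points not smaller than $s$ and $t$. Then $Y(s)=Y_k$, $Y(t)=Y_l$ and
$G\in\cF_{t_k}$. Sum $E1_Gd_i(p)$ over $k\le i<l$ and use (A2). By the bounds
in (A1) we may then replace $x_n$ by $x$, and the integral over $[t_k,t_l]$ by
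that over $[s,t]$. Finally, the functions
$t\mapsto E1_G\int_s^t(\beta^n_\tau-\beta_\tau,b)d\tau$ are equicontinuous and
tend to $0$ pointwise, hence uniformly. This proves (\ref{frozen}).

Let $h>0$, and put $q_s=q_0$ for $s<0$. Apply (\ref{frozen}) with $p=q_s$ on
the interval $[s^+,(s+h)\wedge t]$, integrate over $s\in[-h,t]$, and divide by
$h$. The errors are uniformly bounded, so dominated convergence in $s$ gives
\begin{align*}
\frac1h\int_{t-h}^tE|Y(t)-v_s|^2ds
&+E\int_0^t\frac{|Y(\tau)-v_{\tau-h}|^2-|Y(\tau)-v_\tau|^2}{h}\,d\tau\\
&\preceq E|u_0-v_0|^2
+E\int_0^t\frac1h\int_{\tau-h}^\tau L_{q_s}(Y(\tau),\beta_\tau)\,ds\,d\tau .
\end{align*}
The paths of $v$ are uniformly Lipschitz. As $h\to0$, we have
$q_{\cdot-h}\to q$ and $(v-v_{\cdot-h})/h\to\alpha+f$ in $L^2(dt\times P)$.
By (A1), each term thus converges uniformly in $n$ and $t$. In the limit the
terms containing $\alpha$ cancel, and we obtain
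\begin{align}
E|Y(t)-v_t|^2\preceq E|u_0-v_0|^2
+E\int_0^t\big[&2(\beta_s,\sigma_s)-|\sigma_s|^2+K|Y(s)-v_s|^2\nonumber\\
&-2(Y(s)-v_s,f_s)\big]ds .\label{step1}
\end{align}

{\it Step 2.} For $p\in\cM$ we have
$\sum_iE|d_i(p)|=2\sum_iEd_i(p)^+-\sum_iEd_i(p)$. The last sum telescopes and
is at least $-E|Y_0-x_n|^2$. Hence (A1) and (A2) give
$\limsup_n\sum_iE|d_i(p)|\le Cw(p)$. With $\varphi_n=x_n-x_n'$ we have
$2E_{t_i}(Y_{i+1}-Y_i,\varphi_n)=d_i(p')-d_i(p)$, and so
\begin{equation}\label{bv}
\limsup_n\sum_iE\big|E_{t_i}(Y_{i+1}-Y_i,\varphi_n)\big|\le C(w(p)+w(p')).
\end{equation}
Take $p=p_l$, $p'=p'_l$, $\zeta=\zeta^l$ and $\mu=\int\gamma^ldW$. The
martingale $\mu$ is bounded, because $\zeta^l$ and $f^l$ are. We have
\begin{align*}
E(Y_{i+1},\varphi_n)\zeta_{t_{i+1}}&-E(Y_i,\varphi_n)\zeta_{t_i}
=E\big[\zeta_{t_i}E_{t_i}(Y_{i+1}-Y_i,\varphi_n)\big]\\
&+E(Y_{i+1},\varphi_n)(\mu_{t_{i+1}}-\mu_{t_i})
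-E\int_{t_i}^{t_{i+1}}(Y(s),\varphi_n)f^l_s\,ds .
\end{align*}
Sum over $i$ and $l$, use (\ref{bv}) and (A3), and pass to the limit as in the
proof of (\ref{frozen}). The result is
\begin{equation}\label{step2}
-2E(Y(t),\xi_t)\preceq
2E\int_0^t\big[(Y(s),f_s)-(\beta_s,g_s)\big]ds+C\eps .
\end{equation}

{\it Step 3.} It\^o's formula gives
\[ E\big[2(v_t,\xi_t)+|\xi_t|^2\big]
=E\int_0^t\big[2(\alpha_s,\xi_s)-2(v_s,f_s)+|g_s|^2\big]ds .\]
Add this to (\ref{step1}) and (\ref{step2}). The terms containing $f$ cancel,
and
\[ 2(\beta,\sigma)-|\sigma|^2-2(\beta,g)+|g|^2=|\beta-g|^2-|\beta-\sigma|^2 .\]
By (\ref{var1}), dropping $(\alpha,\xi)$ and replacing $|Y-v|^2$ by $|Y-z|^2$
costs at most $C\eps$.
\end{proof}

\begin{prop}\label{limit}
Suppose that there is an approximating sequence for $(u_0,\beta)$. Then
(\ref{u}) has a $\overline D$-valued solution $u$ with initial value $u_0$ and
noise coefficient $\beta$, and $\sup_tE|Y^n(t)-u_t|^2\to0$. Moreover, there are
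test processes, indexed by $k$, whose sizes tend to $0$ and for which
\begin{equation}\label{approx}
E\sup_{t\le T}|z^k_t-u_t|^2+\|g^k-\beta\|+\|\sigma^k-\beta\|\to0 .
\end{equation}
\end{prop}

\begin{proof}
Take the test processes of Lemma \ref{test} with $\eps=1/k$, for large $k$. By
(\ref{var2}),
\[ E\int_0^T|(\xi^k_t-\xi^{k'}_t,\alpha^k_t-\alpha^{k'}_t)|\,dt
\le C(1/k+1/k'),\]
while (C1) gives $2(v^k-v^{k'},\alpha^k-\alpha^{k'})\le K|v^k-v^{k'}|^2$.
Apply It\^o's formula to $|z^k-z^{k'}|^2$, then Davis's inequality and
Gronwall's lemma. This shows that $(z^k)$ is a Cauchy sequence in
$L^2(\Omega;C([0,T];H))$. Its limit $u$ is also the limit of $v^k$, so it takes
values in $\overline D$.

Lemma \ref{comp} and Gronwall's lemma yield
\[ \limsup_n\sup_tE|Y^n(t)-z^k_t|^2+\|\beta-\sigma^k\|^2\le C/k .\]
This proves (\ref{approx}) and the convergence of $Y^n$. For $p\in\cM$,
It\^o's formula and (C1) show that
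\begin{align*}
|z^k_0-x|^2&-|z^k_t-x|^2+2\int_0^t(z^k_s-x,g^k_s\,dW_s)
+2\int_0^t(\xi^k_s,\alpha^k_s)\,ds\\
&+\int_0^t\big[2(v^k_s-x,a)+K|v^k_s-x|^2+|g^k_s|^2-|\sigma^k_s-b|^2\big]ds
\end{align*}
is nondecreasing in $t$. For each $t$ it converges to $\Lambda^p_t$ in
$L^1(\Omega)$, by (\ref{approx}) and (\ref{var1}). Hence the continuous process
$\Lambda^p$ is nondecreasing.
\end{proof}

\begin{rk}\label{K}
The last step uses only (C1) and (\ref{approx}). Therefore the proposition
remains true, with the same notion of solution, if (A2) holds with a larger
constant in place of $K$.
\end{rk}

\subsection{Well-posedness and convergence of the schemes}
Let $u$ be a solution, $p,p'\in\cM$ and $\varphi=x-x'$. Subtracting the
definitions of $\Lambda^p$ and $\Lambda^{p'}$, we get
\begin{equation}\label{semi}
\begin{gathered}
(u_t-u_0,\varphi)=\int_0^t(\varphi,\beta_s\,dW_s)+V_t,\\
2V_t=\Lambda^p_t-\Lambda^{p'}_t+\int_0^t(L_{p'}-L_p)(u_s,\beta_s)\,ds .
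\end{gathered}
\end{equation}
The process $V$ is continuous, and its total variation is integrable.

\begin{lem}\label{sample}
For any partitions with mesh tending to $0$, the variables $Y_i=u_{t_i}$ and
the processes $\beta^n=\beta$ form an approximating sequence for
$(u_0,\beta)$. Moreover, for $s\le t$,
\begin{equation}\label{condvar}
E|u_t-E_su_t|^2\le e^{K(t-s)}E\int_s^t|\beta_\tau|^2d\tau .
\end{equation}
\end{lem}

\begin{proof}
Condition (A1) is clear. Condition (A2), with $x_n=x$, follows from Definition
\ref{sol} and the mean-square continuity of $u$. By (\ref{semi}), the sum in
(A3) is at most $E\sum_i|V_{t_{i+1}}-V_{t_i}|\,|\mu_{t_{i+1}}-\mu_{t_i}|$,
which tends to $0$ by dominated convergence.

Now apply Lemma \ref{comp} on $[s,T]$ to a test process with $f=g=\xi=0$,
started from an $\cF_s$-measurable $v_s$ with finitely many values in $D$.
With Gronwall's lemma this gives
\[ E|u_t-v_t|^2\le e^{K(t-s)}\Big(E|u_s-v_s|^2
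+E\int_s^t|\beta_\tau|^2d\tau\Big).\]
Here $v_t$ is $\cF_s$-measurable, and $u_s\in\overline D$ by Proposition
\ref{limit}. Letting $v_s\to u_s$ we get (\ref{condvar}).
\end{proof}

{\it Proof of the first part of Theorem \ref{exist}.}
Let $(u,\beta)$ and $(\bar u,\bar\beta)$ be solutions. By Lemma \ref{sample}
and Proposition \ref{limit} they are $\overline D$-valued, and there are test
processes satisfying (\ref{approx}) for $(\bar u,\bar\beta)$. Compare them with
the samples of $u$ by Lemma \ref{comp}, and let $k\to\infty$. Since $g^k$ and
$\sigma^k$ have the same limit, we obtain
\[ E|u_t-\bar u_t|^2\le E|u_0-\bar u_0|^2+K\int_0^tE|u_s-\bar u_s|^2ds ,\]
and (\ref{contr}) follows. By (\ref{semi}) and (C4), $u$ determines $\beta$.

Inequality (\ref{condvar}) gives $\cE_T(u)\le\|\beta\|^2$. Let $g$ be a finite
sum of processes $(x-x')\otimes\gamma$ with $\gamma$ as in (A3). By (A3) and
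Schwarz's inequality,
\[ E\int_0^T(\beta_s,g_s)\,ds
=\lim\sum_iE\Big(u_{t_{i+1}}-E_{t_i}u_{t_{i+1}},
\int_{t_i}^{t_{i+1}}g\,dW\Big)\le\cE_T(u)^{1/2}\|g\| .\]
Such $g$ are dense in $\cL^2$. Hence $\cE_T(u)=\|\beta\|^2$, and the same
argument applies on $[0,t]$. \hfill$\Box$
\medskip

{\it Proof of Theorem \ref{conv}.}
We may suppose that $K'\ge K$. Write $\delta=\delta_n$. By the martingale
representation theorem,
\[ N_i:=Y_{i+1}-E_{t_i}Y_{i+1}=\int_{t_i}^{t_{i+1}}\beta^n_s\,dW_s \]
for some $\beta^n\in\cL^2$, so (A3) holds trivially. By (H2) and the discrete
Gronwall lemma, $\max_iE|Y_i|^2$ and $\|\beta^n\|^2=\sum_iE|N_i|^2$ are bounded
in $n$. Thus every subsequence has a further subsequence along which (A1)
holds for some $\beta$.

Given $p\in\cM$, take $x_n$ from (H3) and write
\[ X_i:=F_n(x_n,W_{t_i+\cdot}-W_{t_i})=x_n+\delta a_n+R_i ,\]
where $a_n$ is nonrandom and $R_i$ is centered and independent of $\cF_{t_i}$.
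By (H1), $(1-K'\delta)E_{t_i}|Y_{i+1}-X_i|^2\le|Y_i-x_n|^2$. Expanding the
square, we find
\[ d_i(p)\le E_{t_i}\big[2\delta(Y_{i+1}-x_n,a_n)+2(N_i,R_i)-|R_i|^2
+K'\delta|Y_{i+1}-X_i|^2\big].\]
On the right replace $x_n$, $a_n$, $R_i$, $X_i$ by $x$, $a$, $b\Delta_iW$, $x$.
By (H3), the above bounds and Schwarz's inequality, the sum over $i$ of the
$L^1$-norms of the errors tends to $0$. Since
$E_{t_i}(N_i,b\Delta_iW)=E_{t_i}\int_{t_i}^{t_{i+1}}(\beta^n_s,b)ds$, this
proves (A2) with the constant $K'$. Proposition \ref{limit} and Remark \ref{K}
give convergence to a solution along the subsequence. By uniqueness the whole
sequence converges. \hfill$\Box$
\medskip

{\it Proof of Corollary \ref{euler}.}
(i) Let $K$ and $\kappa$ be common constants for the sets $\cM_n$, and let
$\delta=\delta_n$ satisfy $K\delta\le1/2$. Every $y\in H$ is uniquely of the
form $x-\delta a$ with $p\in\cM_n$. Put $F_n(y)=x+bW_\delta$. By (C1) and (C2),
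\begin{gather*}
|y-y'|^2\ge(1-K\delta)|x-x'|^2+\delta|b-b'|^2,\\
|y|^2\ge|x|^2+\kappa\delta|b|^2-K\delta(1+|x|^2).
\end{gather*}
These give (H1) and (H2) with $K'=2K$ and $\eta=\kappa-1$. If $p_n\to p$, then
the points $x_n-\delta a_n$ satisfy (H3). The variables $Y_i=U_i-\delta a_i$
obey the scheme $F_n$ with $Y_0=u_0$, and $U_i=E_{t_i}Y_{i+1}$. It remains to
apply Theorem \ref{conv} on $[0,2T]$.

(ii) For $F_n(x)=x+\delta_nA_n(x)+B_n(x)W_{\delta_n}$ on $\Gamma_n=H_n$,
conditions (H1) and (H2) follow by expanding the squares, and (H3) is
immediate.

(iii) By (i), applied to a fixed $\cM_n$, we can choose $m_n\ge n$ so that the
stepwise constant interpolation of the implicit scheme for $\cM_n$ is within
$1/n$ of $u^n$ in mean square, uniformly in time. These schemes converge to $u$
by the proof of (i). \hfill$\Box$
\medskip

{\it End of the proof of Theorem \ref{exist}.}
Under (C2), the implicit scheme with $\cM_n=\cM$ satisfies (H1)--(H3), so
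Theorem \ref{conv} provides a solution. For the test processes in
(\ref{approx}), It\^o's formula and (C2) give
\[ E|z^k_t|^2\le E|v^k_0|^2+E\int_0^t\big[K(1+|v^k_s|^2)-\kappa|\sigma^k_s|^2
+|g^k_s|^2+2(\xi^k_s,\alpha^k_s)\big]ds .\]
Letting $k\to\infty$ we obtain (\ref{energy}). \hfill$\Box$

\subsection{The noise coefficient of an orbit}
We now start from a semigroup. The first task is to show that, on small
intervals, the unpredictable part of an orbit is a stochastic integral.

\begin{prop}\label{noise}
Let $\Phi$ satisfy (F1), and let $u$ be an orbit with $\cE_T(u)<\infty$. Put
$N^\delta_t:=u_{t+\delta}-E_tu_{t+\delta}$. Then there is $\beta\in\cL^2$ such
that
\begin{equation}\label{NC}
\lim_{\delta\to0}\frac1\delta\int_0^{T-\delta}
E\Big|N^\delta_t-\int_t^{t+\delta}\beta_s\,dW_s\Big|^2dt=0 .
\end{equation}
\end{prop}

\begin{proof}
We write $\nabla$ for the Malliavin derivative and ${\mathbb D}^{1,2}$ for its
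domain in $L^2(\Omega;H)$; see \cite{Nu}.

{\it Step 1.} Let $t$ be a point of a partition $(t_i)$ of $[0,T]$, and let
$t_{i+1}\le t$. Let ${\mathcal G}_i$ be generated by the increments of $W$
outside $[t_i,t_{i+1}]$. By convexity $E_{t_i}u_{t_{i+1}}\in\Gamma$, and the
variable $\Phi_{t-t_{i+1}}(E_{t_i}u_{t_{i+1}},\theta_{t_{i+1}}\omega)$ is
${\mathcal G}_i$-measurable. Comparing it with $u_t$ by (F1), we get
\[ E|u_t-E(u_t|{\mathcal G}_i)|^2
\le e^{KT}E|u_{t_{i+1}}-E_{t_i}u_{t_{i+1}}|^2 .\]
If $f_k$ are the kernels of the chaos expansion of $u_t$, the left-hand side
equals $\sum_kk!\int|f_k|^2$, the integral being taken over the points
$(s_1,\dots,s_k)$ with some coordinate in $[t_i,t_{i+1}]$.

Sum over the cells in an interval $I\subset[0,t]$ whose end points belong to
the partition, and let the mesh tend to $0$. For almost every
$(s_1,\dots,s_k)$, the number of these cells which contain a coordinate tends
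to the number of coordinates in $I$. By Fatou's lemma,
$u_t\in{\mathbb D}^{1,2}$ and
\begin{equation}\label{ES}
\int_IE|\nabla_su_t|^2ds\le e^{KT}\liminf\sum_{[t_i,t_{i+1}]\subset I}
E|u_{t_{i+1}}-E_{t_i}u_{t_{i+1}}|^2 .
\end{equation}
In particular $t\mapsto\nabla u_t$ is bounded, hence weakly continuous, and it
has a jointly measurable version.

{\it Step 2.} Let $t\le t'\le T$ and $h\in L^2([0,t];\RR^r)$. Let $u^\eps$ be
$u$ evaluated at the path $\omega+\eps\int_0^{\cdot\wedge t}h\,ds$. This shift
preserves null sets and does not change $\theta_t\omega$. Hence (F1) gives
\[ E_t|u^\eps_{t'}-u_{t'}|^2\le e^{K(t'-t)}|u^\eps_t-u_t|^2 .\]
For an element of ${\mathbb D}^{1,2}$, the difference quotients in a
Cameron--Martin direction converge in probability to the directional
derivative $\nabla_h$ (see \cite{Su}). The conditional Fatou lemma therefore
yields
\[ e^{-Kt'}E|\nabla_hu_{t'}|^2\le e^{-Kt}E|\nabla_hu_t|^2 .\]
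Regard $y(s,t):=e^{-Kt/2}\nabla_su_t$ as an element of $L^2(\Omega;H^r)$, with
norm $|\cdot|_2$. Take $h$ to be a scalar function times a coordinate vector,
sum over the coordinates, and use Lebesgue's differentiation theorem. For
almost all $s,s'<t$ we get
\begin{equation}\label{plus}
\begin{gathered}
|y(s,t')|_2\le|y(s,t)|_2,\\
|y(s,t')+y(s',t')|_2\le|y(s,t)+y(s',t)|_2 .
\end{gathered}
\end{equation}

{\it Step 3.} Let $T_n(s)$ be the least multiple of $2^{-n}T$ larger than $s$,
and put $y_n(s)=y(s,T_n(s))$. By (\ref{plus}), $|y_n(s)|^2_2$ increases almost
everywhere to a limit $e(s)$, and $|y(s,t)|_2^2\le e(s)$ for almost every
$s<t$. Applying (\ref{ES}) to the dyadic intervals gives
$\int_0^Te(s)ds\le e^{KT}\cE_T(u)<\infty$. Extend these functions by zero to
$s<0$.

The parallelogram law and (\ref{plus}) show that, for almost all $s,s'<t$ lying
in the same dyadic interval of level $n$ as $t$,
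\[ |y(s,t)-y(s',t)|_2^2\le2e(s)+2e(s')-|y_n(s)+y_n(s')|_2^2 .\]
For the other $s,s'$ this holds without the last term. Consider
\[ Q(\delta,\delta'):=\frac1{\delta\delta'}\int_0^T\int_{t-\delta}^t
\int_{t-\delta'}^t|y(s,t)-y(s',t)|_2^2\,ds'\,ds\,dt .\]
The set of $t$ within distance $\delta\vee\delta'$ of a dyadic point of level
$n$ has vanishing measure as $\delta,\delta'\to0$. By the continuity of
translations in $L^2$ it follows that
\[ \limsup_{\delta,\delta'\to0}Q(\delta,\delta')
\le4\int_0^T\big(e(s)-|y_n(s)|_2^2\big)\,ds .\]
Letting $n\to\infty$, we see that $Q(\delta,\delta')\to0$.

By Jensen's inequality, the adapted processes
$\delta^{-1}\int_{t-\delta}^t\nabla_su_t\,ds$ therefore converge in
$L^2(dt\times P)$. Let $\beta\in\cL^2$ be a predictable version of the limit.
Using Jensen's inequality in $s'$ only and letting $\delta'\to0$, we also get
\[ \frac1\delta\int_\delta^T\int_{t-\delta}^t
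E|\nabla_su_t-\beta_t|^2ds\,dt\to0 .\]
Here $\beta_t$ may be replaced by $\beta_s$, again by the continuity of
translations. The Clark--Ocone formula gives
$N^\delta_{t-\delta}=\int_{t-\delta}^tE_s(\nabla_su_t)\,dW_s$, and (\ref{NC})
follows.
\end{proof}

\subsection{Construction and uniqueness of the generator}
\

{\it Proof of Theorem \ref{gen}(i). Step 1: approximate resolvents.}
Fix $\lambda>K/2$, put $K_\delta=(e^{K\delta}-1)/\delta$, and let $\delta$ be
small. Write
\[ \Phi_\delta(\Pi x)=x+\delta A_\delta(x)+R_\delta(x),\]
so that $R_\delta(x)$ is centered. By (F1) and Bessel's inequality,
\begin{equation}\label{Ad}
2\big(x-x',A_\delta(x)-A_\delta(x')\big)+|B_\delta(x)-B_\delta(x')|^2
\le K_\delta|x-x'|^2 .
\end{equation}
For $y\in H$ the map
$x\mapsto(\delta y+E\Phi_\delta(\Pi x))/(1+\lambda\delta)$ is a strict
contraction. Its fixed point $x_\delta=x_\delta(y)$ solves
$\lambda x_\delta-A_\delta(x_\delta)=y$. We abbreviate
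\[ a_\delta=A_\delta(x_\delta),\quad b_\delta=B_\delta(x_\delta),\quad
R=R_\delta(x_\delta),\quad\rho_\delta^2=\delta^{-1}E|R|^2\ge|b_\delta|^2 .\]

Let $u$ be an orbit, and let $\beta$ be given by Proposition \ref{noise} on
$[0,T+1]$. By (F1),
$E_t|u_{t+\delta}-\Phi_\delta(\Pi x_\delta)\circ\theta_t|^2
\le e^{K\delta}|u_t-x_\delta|^2$. Expand the square, multiply by $1_G/\delta$
with $G\in\cF_s$, and integrate over $t\in[s,s']\subset[0,T]$. This gives
\begin{align}
\frac1\delta\Big(\int_{s'}^{s'+\delta}&-\int_s^{s+\delta}\Big)
E1_G\big[|u_t|^2-2(u_t,x_\delta)\big]dt\nonumber\\
&\le E1_G\int_s^{s'}\Big[K_\delta|u_t-x_\delta|^2
+2(u_{t+\delta}-x_\delta,\lambda x_\delta-y)\nonumber\\
&\hspace{3cm}+\frac2\delta(N^\delta_t,R\circ\theta_t)-\rho_\delta^2\Big]dt .
\label{key}
\end{align}
Take $G=\Omega$ and $[s,s']=[0,T]$. The right-hand side contains
$-T(2\lambda-K_\delta)|x_\delta|^2-T\rho_\delta^2$. By (\ref{NC}), all other
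terms on both sides are bounded by $C(1+|x_\delta|+\rho_\delta)$. Hence, for
each $y$, the quantities $x_\delta$, $a_\delta$, $b_\delta$ and $\rho_\delta$
stay bounded as $\delta\to0$.

{\it Step 2: the weak limit.} By (\ref{Ad}), the maps
$y\mapsto(x_\delta,b_\delta)$ satisfy (\ref{res}) with $K_\delta$ in place of
$K$, so they are uniformly Lipschitz. Since $H$ is separable, there is a
sequence $\delta\to0$ along which they converge weakly for every $y$. Call the
limit $(x(y),b(y))$, and define
\[ \cM:=\{(x(y),\ \lambda x(y)-y,\ b(y)):y\in H\}.\]
Inequality (\ref{res}) is preserved under these weak limits, so $\cM$
satisfies (C1) and (C3). Since $x_\delta+\delta a_\delta\in\Gamma$ and $\Gamma$
is weakly closed, $D\subset\Gamma$.

We pass to the limit in (\ref{key}). By (\ref{NC}) and the continuity of
translations, we may replace $N^\delta_t$ by $\beta_t(W_{t+\delta}-W_t)$. After
conditioning on $\cF_t$, the term containing it becomes $2(\beta_t,b_\delta)$.
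All terms now converge, except for
$-(2\lambda-K_\delta)|x_\delta|^2-\rho_\delta^2$, whose upper limit is at most
$-(2\lambda-K)|x(y)|^2-|b(y)|^2$. Thus, for every orbit and every $p\in\cM$,
\begin{equation}\label{super}
E_s|u_{s'}-x|^2-|u_s-x|^2\le E_s\int_s^{s'}L_p(u_t,\beta_t)\,dt,
\qquad s\le s'\le T .
\end{equation}

{\it Step 3: density of the domain.} Let $u$ start from $x_0\in\Gamma$. For
large $\mu$ take $p_\mu\in\cM$ with $a_\mu=\mu(x_\mu-x_0)$. Comparison with a
fixed element of $\cM$ by (C1) shows that $x_\mu$ is bounded as
$\mu\to\infty$. Since $2(\beta,b_\mu)-|b_\mu|^2\le|\beta|^2$, inequality
(\ref{super}) on $[0,t]$ gives
\[ t\,|x_\mu-x_0|^2-|x_\mu-x_0|\int_0^tE|u_s-x_0|\,ds\le C/\mu .\]
Let $\mu\to\infty$ and then $t\to0$. We find $x_\mu\to x_0$. Hence
$\overline D=\Gamma$, and (C4) holds.

{\it Step 4: identification.} By (\ref{NC}) we can choose
$\tau_\delta\in[0,\delta[$ such that
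\[ \sum_{t\in[0,T]\cap(\tau_\delta+\delta{\mathbb Z})}
E\Big|N^\delta_t-\int_t^{t+\delta}\beta\,dW\Big|^2\to0 .\]
Partition $[0,T]$ by $0$, $T$ and the points of $\tau_\delta+\delta{\mathbb Z}$,
with $\delta=1/n$. Put $Y_i=u_{t_i}$ and $\beta^n=\beta$. Then (A1) is clear,
and (A2) follows from (\ref{super}) with $x_n=x$. Condition (A3) follows from
the last display by Schwarz's inequality, the two extreme cells contributing
$O(\sqrt\delta)$. By Proposition \ref{limit}, $u$ is a modification of a
solution. \hfill$\Box$
\medskip

\begin{lem}\label{unique}
Let $\Phi$ satisfy (F1) and (F2), and let it be generated by a set $\cM$
satisfying (C1), (C3) and (C4). Let $p\in\cM$ and $y=\lambda x-a$. Then, in the
notation of Step 1 above, $(x_\delta,a_\delta,b_\delta)\to p$ strongly as
$\delta\to0$. Moreover $\cM$ satisfies (C2).
\end{lem}

\begin{proof}
We know that $x_\delta$, $a_\delta$ and $\rho_\delta$ are bounded. Let $u$ be
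the solution starting from $\Pi x_\delta$, with noise coefficient $\beta$; both
depend on $\delta$. Then $u_\delta=x_\delta+\delta a_\delta+R$. We have
$|u_0-x_\delta|\le\delta|a_\delta|$, and $|u_0-x'|\le|x_\delta-x'|$ for
$x'\in\Gamma$. By (F2) and Gronwall's lemma,
$1+E|u_s|^2\le e^{Ks}(1+|x_\delta|^2)$. Inserting this in (F2) at time
$\delta$, we get
\begin{equation}\label{star}
2(x_\delta,a_\delta)+\rho_\delta^2
+\frac{\kappa-1}{\delta}E\int_0^\delta|\beta_s|^2ds
\le K_\delta(1+|x_\delta|^2).
\end{equation}
Hence $E\int_0^\delta|\beta_s|^2ds\le C\delta$, and so
$E\int_0^\delta|L_{p'}(u_s,\beta_s)|ds\le C\delta$ for each fixed $p'\in\cM$.
The definition of $\Lambda^{p'}$ now gives
\begin{equation}\label{starstar}
0\le E\Lambda^{p'}_\delta\le-2\delta(x_\delta-x',a_\delta)-\delta\rho_\delta^2
+E\int_0^\delta L_{p'}(u_s,\beta_s)\,ds\le C\delta .
\end{equation}

Fix a difference $\varphi$ of two points of $D$, and let $V$ be as in
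(\ref{semi}). By (\ref{starstar}), $E\sup_{s\le\delta}|V_s|\le C\delta$. The
first identity in (\ref{semi}) gives $EV_\delta^2\le C\delta$. Thus
$V_\delta/\sqrt\delta$ is bounded in $L^2$ and tends to $0$ in $L^1$, and
consequently $E[V_\delta W^j_\delta]=o(\delta)$ for each $j$. Take expectations
in (\ref{semi}), first as it stands and then after multiplication by
$W^j_\delta$. Using (C4), we find that the bounded families
\[ \frac1\delta\int_0^\delta Eu_s\,ds-x_\delta\qquad\mbox{and}\qquad
\frac1\delta\int_0^\delta E\beta_s\,ds-b_\delta \]
tend weakly to $0$. Also $E|u_s-x|^2\le|x_\delta-x|^2+C\delta$ for
$s\le\delta$, because $\Lambda^p\ge0$. So (\ref{starstar}) with $p'=p$ yields
\[ 2(x_\delta-x,a_\delta)+\rho_\delta^2
\le2(x_\delta-x,a)+2(b_\delta,b)-|b|^2+K|x_\delta-x|^2+o(1).\]
Since $a_\delta-a=\lambda(x_\delta-x)$ and $\rho_\delta\ge|b_\delta|$, this
implies
\[ (2\lambda-K)|x_\delta-x|^2+|b_\delta-b|^2\to0 .\]
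Finally, $E\int_0^\delta|\beta_s|^2ds\ge e^{-K\delta}\delta|b_\delta|^2$ by
(\ref{condvar}). Letting $\delta\to0$ in (\ref{star}) we obtain (C2).
\end{proof}

{\it Proof of Theorem \ref{gen}(ii).}
Let $\cM$ satisfy (C1)--(C4). For $x\in\Gamma:=\overline D$, let $\Phi_t(x)$ be
the value at time $t$ of the solution starting from $x$. By (\ref{contr}) it is
continuous in $x$ in mean square, so it has a jointly measurable version. If
$u$ is a solution, then $u_{s+\cdot}$ is a solution driven by
$W_{s+\cdot}-W_s$. For this Wiener process, the solution starting from an
$\cF_s$-measurable $X$ is $\Phi_t(X,\theta_s\omega)$. Indeed, this is clear
from Definition \ref{sol} if $X$ takes finitely many values, and it follows in
general from (\ref{contr}). Hence $\Phi$ is a stochastic semigroup. It
satisfies (F1) and (F2) by Theorem \ref{exist} and Remark \ref{rem}(d).

Conversely, let $\Phi$ satisfy (F1) and (F2). Its orbits have finite energy,
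so by part (i) it has a generator $\cM$, which satisfies (C2) by Lemma
\ref{unique}. The same lemma expresses the element of any such generator with
$\lambda x-a=y$ in terms of $\Phi$ and $y$ alone. Thus the generator is unique,
and each of its elements is a limit of the stated form. If $p'$ is any limit
of this form, then (\ref{Ad}) shows that the inequality in (C1) holds between
$p'$ and every $p\in\cM$. Choosing $p$ with $\lambda x-a=\lambda x'-a'$, we get
$p'=p$ from (\ref{res}). \hfill$\Box$

\section{Appendix}

{\it Proof of Proposition \ref{counter}.}
Let $q_n=2^n$ and $c_n=n^{-2/3}$. Let $H$ be the Hilbert sum of $\RR$ and of
the spaces $\RR^{q_n}$, $n\ge1$, with points $x=(x_0,x_1,x_2,\dots)$. Put
\[ f_n(x)=\sqrt{q_n}\,|x_n|,\qquad h_0=0,\qquad
h_n(x)=c_n+(1-c_n)f_n(x).\]
Group the components of $W$ into independent blocks $W^{(n)}$ of dimension
$q_n$, and consider the system
\begin{equation}\label{chain}
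dx_0=\sum_{n\ge1}\frac{f_n(x)}n\,dt,\qquad
dx_n=-\frac{q_n}2x_n\,dt+\frac{h_{n-1}(x)}{\sqrt{q_n}}\,dW^{(n)} .
\end{equation}
Since $\sum c_n^2<\infty$, its coefficients define maps $A:D\to H$ and
$B:D\to H^\infty$ on the dense subspace
$D=\{x:\sum q_n^2|x_n|^2<\infty\}$. The equation $\lambda x-A(x)=y$ is solved
first for $x_n$, $n\ge1$, and then for $x_0$, so (C3) holds. With $e=x-x'$, the
left-hand side of (C1) is at most
\[ \sum_{n\ge1}\Big(\frac2n|e_0|\sqrt{q_n}\,|e_n|-c_nq_n|e_n|^2\Big)
\le|e_0|^2\sum_{n\ge1}n^{-4/3}.\]
Thus (C1), (C3) and (C4) hold.

Suppose that $u$ is a solution. By Lemma \ref{sample} and Proposition
\ref{limit} there are test processes satisfying (\ref{approx}). Passing to the
limit in (\ref{z}), we see that $u$ satisfies the equations for $x_n$, $n\ge1$,
in (\ref{chain}). For the remaining coordinate, Fatou's lemma gives
\begin{equation}\label{finite}
\sum_{n\ge1}\frac1n\int_0^TEf_n(u_t)\,dt\le E|u_T-u_0|<\infty .
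\end{equation}
Any integrable coordinatewise solution of (\ref{chain}) has these properties
too. We show that they are contradictory.

The process $h_{n-1}(u)$ is determined by $u_0$ and
$W^{(1)},\dots,W^{(n-1)}$. Given these, the $n$-th block of $u_t$ is Gaussian,
and its covariance is the identity times
$q_n^{-1}\int_0^te^{-q_n(t-s)}h_{n-1}(u_s)^2ds$. If $Z$ is a standard Gaussian
vector in $\RR^q$ and $m\in\RR^q$, then
$E|m+Z|\ge E|Z|\ge\sqrt{q-1}$, by symmetry and the Gaussian Poincar\'e
inequality. Together with Jensen's inequality this gives
\[ Ef_n(u_t)\ge(1-q_n^{-1})\int_0^tq_ne^{-q_n(t-s)}\,Eh_{n-1}(u_s)\,ds .\]
Let $\tau_n=\frac T2(1-\frac1n)$ and
$\mu_n=1\wedge\inf_{\tau_n\le t\le T}Ef_n(u_t)$. For $n\ge2$ we obtain
\[ 1-\mu_n\le(1-c_{n-1})(1-\mu_{n-1})+q_n^{-1}+e^{-q_n(\tau_n-\tau_{n-1})}.\]
The last two terms are summable in $n$, while $\sum c_n=\infty$. Hence
$\mu_n\to1$, which contradicts (\ref{finite}).

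For the second assertion, remove the coordinate $x_0$ and take $c_n=0$. Then
(C1), (C3) and (C4) hold, and $2(x,A(x))+|B(x)|^2=0$. Start from a unit vector
in the first block. For a solution, It\^o's formula shows by induction that
$t\mapsto Ef_n(u_t)^2$ is the density of $S_n$, a sum of independent
exponential variables with parameters $q_1,\dots,q_n$. Therefore
$\|\beta\|^2=\sum_nP(S_n\le T)$. Since $\sum q_n^{-1}<\infty$, the terms of
this series do not tend to $0$, and this contradicts $\beta\in\cL^2$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BGV} L.~Ba\v nas, B.~Gess and C.~Vieth, Numerical approximation of
singular-degenerate parabolic stochastic PDEs, arXiv:2012.12150.

\bibitem{Ba} V.~Barbu, {\it Nonlinear Differential Equations of Monotone Types
in Banach Spaces}, Springer, 2010.

\bibitem{BR} V.~Barbu and M.~R\"ockner, Stochastic variational inequalities and
applications to the total variation flow perturbed by linear multiplicative
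noise, {\it Arch. Ration. Mech. Anal.} 209 (2013), 797--834.

\bibitem{Be} Ph.~B\'enilan, Solutions int\'egrales d'\'equations d'\'evolution
dans un espace de Banach, {\it C. R. Acad. Sci. Paris} 274 (1972), 47--50.

\bibitem{BeR} A.~Bensoussan and A.~R\u a\c scanu, Stochastic variational
inequalities in infinite dimensional spaces, {\it Numer. Funct. Anal. Optim.}
18 (1997), 19--54.

\bibitem{Br} H.~Brezis, {\it Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BP} H.~Brezis and A.~Pazy, Convergence and approximation of semigroups
of nonlinear operators in Banach spaces, {\it J. Funct. Anal.} 9 (1972),
63--74.

\bibitem{Ce} E.~C\'epa, Probl\`eme de Skorohod multivoque, {\it Ann. Probab.}
26 (1998), 500--532.

\bibitem{CP} M.~G.~Crandall and A.~Pazy, Semi-groups of nonlinear contractions
and dissipative sets, {\it J. Funct. Anal.} 3 (1969), 376--418.

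\bibitem{EKKL} M.~Eisenmann, M.~Kov\'acs, R.~Kruse and S.~Larsson, Error
estimates of the backward Euler--Maruyama method for multi-valued stochastic
differential equations, arXiv:1906.11538.

\bibitem{GT} B.~Gess and J.~M.~T\"olle, Multi-valued, singular stochastic
evolution inclusions, {\it J. Math. Pures Appl.} 101 (2014), 789--827.

\bibitem{GM} I.~Gy\"ongy and A.~Millet, On discretization schemes for
stochastic evolution equations, {\it Potential Anal.} 23 (2005), 99--134.

\bibitem{GM2} I.~Gy\"ongy and A.~Millet, Rate of convergence of space time
approximations for stochastic evolution equations, {\it Potential Anal.} 30
(2009), 29--64.

\bibitem{Ka} T.~Kato, Nonlinear semigroups and evolution equations,
{\it J. Math. Soc. Japan} 19 (1967), 508--520.

\bibitem{Ko} Y.~K\=omura, Nonlinear semi-groups in Hilbert space, {\it J. Math.
Soc. Japan} 19 (1967), 493--507; Differentiability of nonlinear semigroups,
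ibid. 21 (1969), 375--402.

\bibitem{Kr} N.~V.~Krylov, Extremal properties of solutions of stochastic
equations, {\it Theory Probab. Appl.} 29 (1985).

\bibitem{KR} N.~V.~Krylov and B.~L.~Rozovskii, Stochastic evolution equations,
{\it J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{Ku} H.~Kunita, {\it Stochastic Flows and Stochastic Differential
Equations}, Cambridge University Press, 1990.

\bibitem{LZ} N.~Le and H.~Zhu, Convergence and error analysis for numerical
approximations of stochastic Leray--Lions equations, arXiv:2610.05171.

\bibitem{MS} C.~Marinelli and L.~Scarpa, A variational approach to dissipative
SPDEs with singular drift, {\it Ann. Probab.} 46 (2018), 1455--1497.

\bibitem{Mi} G.~J.~Minty, Monotone (nonlinear) operators in Hilbert space,
{\it Duke Math. J.} 29 (1962), 341--346.

\bibitem{Nu} D.~Nualart, {\it The Malliavin Calculus and Related Topics},
2nd ed., Springer, 2006.

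\bibitem{Pa} E.~Pardoux, {\it \'Equations aux d\'eriv\'ees partielles
stochastiques non lin\'eaires monotones}, Th\`ese, Universit\'e Paris-Sud,
1975.

\bibitem{Ra} A.~R\u a\c scanu, Deterministic and stochastic differential
equations in Hilbert spaces involving multivalued maximal monotone operators,
{\it Panamer. Math. J.} 6 (1996), 83--119.

\bibitem{RSZ} M.~R\"ockner, S.~Shang and T.~Zhang, Well-posedness of stochastic
partial differential equations with fully local monotone coefficients,
{\it Math. Ann.} 390 (2024).

\bibitem{Sk} A.~V.~Skorohod, {\it Random Linear Operators}, Reidel, 1984.

\bibitem{Su} H.~Sugita, On a characterization of the Sobolev spaces over an
abstract Wiener space, {\it J. Math. Kyoto Univ.} 25 (1985), 717--725.

\bibitem{Ts} B.~Tsirelson, Nonclassical stochastic flows and continuous
products, {\it Probab. Surv.} 1 (2004), 173--298.

\bibitem{Zh} X.~Zhang, Skorohod problem and multivalued stochastic evolution
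equations in Banach spaces, {\it Bull. Sci. Math.} 131 (2007), 175--217.

\end{thebibliography}
\end{document}
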